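\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Henselian rationality over perfect fields:\\ a criterion and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuhlmann proved that an immediate function field in one variable over a tame field is henselian rational. We settle the problem whether ``tame'' can be replaced by ``perfect''. The answer is negative: over a perfect field of rank two, the smallest defect of such a function field over a rational subfield can be any power of the characteristic. We determine exactly, in arbitrary rank, the perfect henselian fields of positive characteristic over which all valuation-algebraic function fields in one variable are henselian rational. Henselian rationality is also obtained over ultrapowers of perfectoid fields of any characteristic.
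\end{abstract}

\tableofcontents

\section{Introduction}

Consider first the classical case of residue characteristic zero. Let $K$ be a valued field and let $F$ be a valued function field in one variable over $K$. Suppose that $F/K$ is immediate, that is, $F$ and $K$ have the same value group and the same residue field. A henselian field of residue characteristic zero has no proper immediate algebraic extensions. So every transcendental element $y\in F$ gives an equality of henselizations
\begin{equation}\label{eq:HR}
F^h=K(y)^h\,.
\end{equation}
A function field that satisfies~\eqref{eq:HR} for some $y\in F^h$ is called \emph{henselian rational}.

In residue characteristic $p>0$, the degree $[F^h:K(y)^h]$ is a power of $p$, called the defect, and it depends on $y$. Kuhlmann~\cite{K2} proved that a suitable $y$ still exists when $K$ is tame, for instance, algebraically closed. The valuation may have any rank. This theorem is a main ingredient in local uniformization after a finite extension~\cite{KK2} and in the model theory of tame fields~\cite{K1}. Temkin~\cite{T1} found another approach, by analytic geometry.

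\medskip

Now let $K$ be a perfect henselian field of characteristic $p$. Such a field is tame precisely when it has no defect extensions. Its defect extensions, when they exist, are of a mild kind, and perfect fields share many properties of tame fields, see~\cite{KR}. This leads to the \emph{henselian rationality problem over perfect fields}: does Kuhlmann's theorem hold for every perfect $K$? We refer to~\cite{K2} and to the recent paper of Dutta and Ghosh~\cite{DG}, where the problem is studied by means of relative approximation degrees.

The best evidence for a positive answer comes from Temkin's work on inseparable local uniformization. Over a complete deeply ramified field of rank one, a point of type~$4$ on a smooth analytic curve has a neighborhood which is a disc over a finite extension of the ground field, see~\cite[\S\,3.2]{T2} and~\cite[\S\,6.3]{T1}. This is an analytic form of~\eqref{eq:HR} in rank one.

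\medskip

We show that the answer is nevertheless negative. Let $k$ be an algebraic closure of $\F_p(u)$ with a $u$-adic valuation. Let $K$ be the perfect closure of $k((\pi))$ with the composite valuation of rank two. Consider the cyclic cover of the $s$-line given by the equation
\begin{equation}\label{eq:curve}
\wp(z)=[s]+[\pi^{-1}]
\end{equation}
in Witt vectors of length $n$. Its function field $F_n$ has an immediate valuation over $K$ such that
$$
\min_y\,[F_n^h:K(y)^h]=p^{n-1}\,,
$$
see Theorem~\ref{thm:example}. For $p=n=2$, the curve is elliptic.

Moreover, curves of this kind account for every failure. It is natural here to allow all \emph{valuation-algebraic} function fields, which are those that become immediate over the algebraic closure $\overline K$. For a perfect henselian field $(K,v)$ of characteristic $p$, we prove that all of them are henselian rational if and only if
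\begin{quote}
for every proper coarsening $w$ of $v$, either $(K,w)$ is tame or the residue field of $(\overline K,w)$ is almost maximal,
\end{quote}
see Theorem~\ref{thm:criterion}. For countable $K$, this says just that all proper coarsenings are tame. We also give a sufficient condition in terms of traces that is valid in mixed characteristic, see Theorem~\ref{thm:trace}. It covers tame fields, perfectoid fields, and ultrapowers of perfectoid fields.

The tame case of these statements is Kuhlmann's, and the rank one case should be regarded as an algebraic version of Temkin's result. To our knowledge, the counterexamples, the criterion, and the positive results for non-tame fields of higher rank are new. We do not treat function fields in several variables.

\medskip

Both directions rest on the Galois action on $F^h\overline K$. By Kuhlmann's theorem, this field equals $\overline K(x)^h$ for some $x$. We show that on small discs the conjugates of $x$ are almost affine functions of $x$, and we average them with an element of trace one. Descent of a generator by a trace was used for tame extensions by Kuhlmann and Vlahu~\cite{KV}. The use of almost integral elements of trace one goes back to Tate~\cite{Ta}. Averaging can break down if the radii of the discs vary too little to be seen by a coarsening $w$. In that case a generator defined over $K$ forces the wild inertia group of $w$ to act on a residual affine line by translations, and these have order dividing~$p$. Equation~\eqref{eq:curve} is a twist designed so that the action has order $p^n$.

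\medskip

Section~\ref{sect:notation} fixes notation and states the theorem of Kuhlmann that we use. In Section~\ref{sect:discs}, we describe all generators of $\overline K(x)^h$, see Proposition~\ref{prop:gen}. The averaging is carried out in Section~\ref{sect:descent}, see Proposition~\ref{prop:average}. The main theorems are stated and proved in Section~\ref{sect:main}. Section~\ref{sect:ramif} shows that the same curves obstruct elimination of ramification for Abhyankar valuations already in rank one.

\section{Notation and terminology}\label{sect:notation}

Valuations are additive and have arbitrary rank. For a valued field $(L,v)$, we write $\OO_L$, $vL$, $Lv$, and $L^h$ for the valuation ring, the value group, the residue field, and the henselization. Composita and henselizations are taken inside a large algebraically closed valued field. A \emph{function field} over $K$ is a finitely generated extension $F/K$ of transcendence degree one, together with an extension of the valuation. It is \emph{valuation-algebraic} if $vF/vK$ is a torsion group and $Fv/Kv$ is algebraic.

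A convex subgroup $H\subset vK\otimes\Q$ defines a \emph{coarsening} $w=v_H$ on every extension $L$ of $K$ with $vL\subset vK\otimes\Q$. The residue field $Lw$ carries an induced valuation $\bar v$ with value group $H\cap vL$. The coarsening is \emph{proper} if $H\ne0$. The superscript $h$ always refers to $v$ or $\bar v$.

We use the following standard facts (a general reference is~\cite{EP}). A field that is henselian for $v$ is henselian for $w$, and $L^hw=(Lw)^h$. A valued embedding of $L$ into a henselian field extends uniquely to $L^h$. If $M/L$ is algebraic, then $M^h=ML^h$.

\medskip

Let $(K,w)$ be perfect and henselian. Its \emph{wild inertia group} consists of all $\sigma\in\Gal(\overline K/K)$ such that $w(\sigma a/a-1)>0$ for all $a\in\overline K{}^*$. In residue characteristic $p>0$, this is the pro-$p$ Sylow subgroup of the inertia group. The field $(K,w)$ is \emph{tame} if this group is trivial. Then every finite Galois extension of $K$ contains a $w$-integral element of trace one. Indeed, take such an element in the inertia field and divide it by the order of the inertia group. Trivial valuations are tame.

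An algebraically closed valued field $(k,\bar v)$ is \emph{almost maximal} if every chain of discs
$$
D(c_i,\gamma_i)=\{a\in k\mid \bar v(a-c_i)\geqslant\gamma_i\}\,,\qquad c_i\in k\,,\quad\gamma_i\in\bar vk\,,
$$
with the $\gamma_i$ bounded above has a common point.

\begin{rmk}\label{rmk:countable}
A countable algebraically closed field with a non-trivial valuation is not almost maximal. To see this, list its elements as $a_1,a_2,\ldots$, fix $\gamma>0$, and choose inductively a decreasing chain of discs $D(c_i,-\gamma/i)$ such that the $i$-th disc misses $a_i$.
\end{rmk}

In characteristic $p$, we write $W_n$ for Witt vectors of length $n$, $[a]$ for $(a,0,\ldots,0)$, and $\wp$ for Frobenius minus the identity. The kernel of $\wp$ over a field is $W_n(\F_p)=\Z/p^n\Z$.

We need only the following case of Kuhlmann's theorem~\cite{K2}.

\begin{theor}[Kuhlmann]\label{thm:K}
An immediate function field over an algebraically closed valued field is henselian rational.
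\end{theor}

\section{Auxiliary results on henselian discs}\label{sect:discs}

In this section, $C$ is an algebraically closed valued field with valuation ring $O$ and maximal ideal~$\m$. We fix an immediate transcendental extension $C(x)$ and put $P:=C(x)^h$.

\subsection{Parameters}

Put
$$
\Delta(x):=\{v(x-c)\mid c\in C\}\,.
$$
This is an initial segment of $vC$. It has no largest element, because $C(x)/C$ is immediate.

\begin{defin}
A \emph{parameter} for $x$ is an element $t=(x-c)/r$, where $c\in C$, $r\in C^*$, and $v(t)>0$. Its \emph{level} is $v(r)$. The ring $A_t$ is the henselization of the local ring $O[t]_{(\m,t)}$.
\end{defin}

The levels of parameters are exactly the elements of $\Delta(x)$. The ring $A_t$ is a normal domain, algebraic over $O[t]$. Hence the canonical local homomorphism $A_t\to\OO_P$ is injective, and we view it as an inclusion. The $C$-derivation $\partial_t$ of $P$ with $\partial_tt=1$ preserves~$A_t$. Since $O$ is henselian and henselization commutes with quotients, we have
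\begin{equation}\label{eq:split}
A_t=O\oplus(t-a)A_t\qquad\mbox{for all }a\in\m\,.
\end{equation}

If the level of a parameter $t'$ is at least that of $t$, then
$$
t=a+et'\,,\qquad a\in\m\,,\quad 0\ne e\in O\,,
$$
and $v(e)$ is the difference of the levels. We say that $t'$ \emph{refines $t$ with step $e$}. In this case $A_t\subset A_{t'}$, so the rings $A_t$ form a chain. By~\eqref{eq:split},
\begin{equation}\label{eq:const}
A_t\subset O+eA_{t'}\,.
\end{equation}
Applying~\eqref{eq:split} twice, we expand any $f\in A_t$ as
\begin{equation}\label{eq:taylor}
f=f_0+f_1et'+e^2t'^{\,2}g\,,\qquad f_0,f_1\in O\,,\quad g\in A_t\,,\quad f_1\equiv\partial_tf \pmod{et'A_t}\,.
\end{equation}

\begin{lemma}\label{lemma:union}
We have $\OO_P=\bigcup_tA_t$ and $P^*=\bigcup_tC^*A_t^*$.
\end{lemma}
\begin{proof}
Given $a\in C$, take a parameter $t=(x-c)/r$ of level greater than $v(x-a)$. Then $v(c-a)=v(x-a)<v(r)$ and
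$$
x-a=(c-a)\Big(1+\frac{r}{c-a}\,t\Big)\,.
$$
As $C$ is algebraically closed, every non-zero element of $C(x)$ is therefore a constant times a unit of some $O[t]_{(\m,t)}$. So $\OO_{C(x)}$ is the union of these local rings. Henselization commutes with filtered unions along local homomorphisms, which gives the first equality. The second follows, because $vP=vC$ and the inclusions $A_t\subset\OO_P$ are local.
\end{proof}

\begin{lemma}\label{lemma:content}
If $f,g\in A_t$ and $fg$ is a non-zero element of $O$, then $f\in C^*A_t^*$.
\end{lemma}
\begin{proof}
The elements $f$ and $g$ lie in a local subring $B\subset A_t$ which is a localization of an \'etale $O[t]$-algebra at a point over $(\m,t)$. The ring $B/\m B$ is a discrete valuation ring, so $\m B$ is prime. The ring $B_{\m B}$ is a local ring of an \'etale algebra over the Gauss valuation ring $O[t]_{\m O[t]}$, and it dominates this ring. Hence it is a valuation ring with value group $vC$, see~\cite[Tag~0ASJ]{St}. Thus $fu_1=qu_2$ for some non-zero $q\in O$ and $u_1,u_2\in B\smallsetminus\m B$.

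The element $u_1$ is not a zero divisor in $B/\m B$, and $B$ is flat and essentially of finite presentation over $O$. So $B/u_1B$ is flat over $O$, see~\cite[11.3.7]{EGA}. It follows that $u_2\in u_1B$, that is, $f=qu$ with $u\in B\smallsetminus\m B$. In the same way, $g=q'u'$. Now $uu'$ belongs to $C\cap B=O$ and not to $\m B$. Hence it is a unit, and so is $u$.
\end{proof}

\subsection{Generators}

We call $z\in P$ a \emph{generator} if $P=C(z)^h$. The next proposition is closely related to the description of generators by relative approximation degrees in~\cite{KV}. We give a direct proof that works in any rank.

\begin{prop}\label{prop:gen}
\hspace{0cm}
\begin{itemize}
\item[(i)] An element $z\in P$ is a generator if and only if
\begin{equation}\label{eq:linear}
z\in C+C^*\,t\,A_t^*
\end{equation}
for some parameter $t$. In particular, all elements of $C+C^*(t+\m A_t)$ are generators.
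\item[(ii)] Suppose that~\eqref{eq:linear} holds and that $t'$ refines $t$ with step $e$. Then~\eqref{eq:linear} holds for $t'$, and $z\in C+C^*(t'+eA_{t'})$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $z=tu$ with $u\in A_t^*$. Then $\partial_tz$ is a unit. So the map to the affine line over $O$ given by $z$ is \'etale at the closed point of an \'etale neighborhood on which $u$ is defined. The residue field does not change, whence $A_t$ is also the henselization of $O[z]_{(\m,z)}$. Therefore $t\in C(z)^h$, and $z$ is a generator. By~\eqref{eq:split}, we have $t+\m A_t\subset O+tA_t^*$, which gives the last assertion.

Conversely, let $z$ be a generator. Then all of the above applies to $z$ in place of~$x$. Fix a parameter $t_0$ for $x$. By Lemma~\ref{lemma:union}, there is a parameter $s$ for $z$ with $t_0\in A_s$, and there is a parameter $t$ for $x$ with $s\in A_t$. We may assume that $t$ refines $t_0$, say, $t_0=a_0+et$. Since $v(s)>0$, we have $A_s\subset A_t$. By~\eqref{eq:split}, we can write
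$$
s=a+tf\,,\qquad t_0=a'+(s-a)g\,,
$$
where $a\in\m$, $a'\in O$, $f\in A_t$, $g\in A_s$. Thus $a_0+et=a'+tfg$, and~\eqref{eq:split} gives $fg=e$. By Lemma~\ref{lemma:content}, $f\in C^*A_t^*$. So $s$ satisfies~\eqref{eq:linear}, and so does $z$.

(ii) Apply~\eqref{eq:taylor} to $f=tu$, where $u\in A_t^*$. Here $f_1\in O^*$, and we get
$$
f=f_0+f_1e\,t'\,(1+et'g/f_1)\,.
$$
Both assertions follow.
\end{proof}

\section{Auxiliary results on Galois descent}\label{sect:descent}

In this section, $(K,v)$ is a perfect henselian field of any characteristic and $F/K$ is a valuation-algebraic function field. Put
$$
C:=\overline K\,,\qquad E:=F^h\,,\qquad P:=EC\,,\qquad G:=\Gal(P/E)\,.
$$
The function field $FC/C$ is immediate. By Theorem~\ref{thm:K}, we have $P=C(x)^h$ for some~$x$, and we use the notation of Section~\ref{sect:discs}. The group $G$ preserves $v$ and $C$, so it permutes the generators.

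\subsection{Invariant generators}

\begin{lemma}\label{lemma:invariant}
If $E$ contains a generator of $P$, then $F/K$ is henselian rational.
\end{lemma}
\begin{proof}
Let $y\in E$ be a generator and put $K_1:=E\cap C$. Restriction identifies $G$ with $\Gal(C/K_1)$. The field $P=K_1(y)^hC$ is Galois over $K_1(y)^h$. Its Galois group contains $G$ and embeds into $\Gal(C/K_1)$ by restriction. Hence this group equals $G$, and $E=K_1(y)^h$.

Since $F/K$ is finitely generated, $E=K(\alpha,y)^h$ for some $\alpha\in K_1$. The group $vK$ is non-zero and cofinal in $vP$. So there is $b\in K^*$ such that $v(by)>v(\alpha-\alpha')$ for all conjugates $\alpha'\ne\alpha$ of $\alpha$. By Krasner's lemma, $\alpha\in K(\alpha+by)^h$. Thus $E=K(\alpha+by)^h$.
\end{proof}

\subsection{Averaging}

\begin{defin}\label{defin:adm}
A positive element $\delta\in vC$ is \emph{admissible} if every finite Galois extension $M/K$ contains an element $c$ such that $\Tr_{M/K}(c)=1$ and $v(c)>-\delta$.
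\end{defin}

\begin{rmk}\label{rmk:subgroup}
Let $\delta$ be admissible and let $\Gamma$ be a subgroup of $\Gal(M/K)$. Then there is $c'\in M$ with $\sum_{\sigma\in\Gamma}\sigma c'=1$ and $v(c')>-\delta$. Namely, take $c'=\sum_\tau\tau c$, where $\tau$ runs over representatives of the cosets $\Gamma\tau$.
\end{rmk}

\begin{prop}\label{prop:average}
Suppose that for every $\gamma\in\Delta(x)$, there is an admissible $\delta$ with $\gamma+\delta\in\Delta(x)$. Then $E$ contains a generator.
\end{prop}
\begin{proof}
The hypothesis means that every parameter has a refinement whose step has admissible value. It is not affected if we multiply $x$ by a non-zero constant.

Choose a non-zero $K$-derivation of $F$. It extends uniquely to a $C$-derivation $\partial$ of $P$, and $\partial$ commutes with $G$. As $P/C(x)$ is separable algebraic, $\partial x\ne0$. By Lemma~\ref{lemma:union} and~\eqref{eq:const}, we have $\partial x\in C^*(1+e_0\OO_P)$, where $e_0\in\m$ has admissible value. After rescaling $x$, we get $\partial x\in1+e_0\OO_P$. Therefore
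\begin{equation}\label{eq:der}
\partial(\sigma x)\in1+e_0\OO_P\qquad\mbox{for all }\sigma\in G\,.
\end{equation}

The $G$-orbit of $x$ is a finite set of generators. By Proposition~\ref{prop:gen}, they all satisfy~\eqref{eq:linear} for one parameter. Refine it with a step $e_1$ of admissible value, and call the new parameter $t$. Let $e$ be whichever of $e_0,e_1$ has the smaller value. Then
$$
\sigma x=a_\sigma+b_\sigma(t+eg_\sigma)\,,\qquad a_\sigma\in C\,,\quad b_\sigma\in C^*\,,\quad g_\sigma\in A_t\,.
$$
Write $x=a+bt$ with $a,b\in C$. Applying $\partial$, we find
$$
\frac{\partial(\sigma x)}{\partial x}=\frac{b_\sigma}{b}\,(1+e\,\partial_tg_\sigma)\,.
$$
By~\eqref{eq:der}, this gives $b_\sigma/b\in1+eO$. Hence
\begin{equation}\label{eq:same}
\sigma x\in C+b\,(t+eA_t)\qquad\mbox{for all }\sigma\in G\,.
\end{equation}

Take a finite Galois extension $M/K$ with $x\in EM$. The group $\Gamma:=\Gal(EM/E)$ is a subgroup of $\Gal(M/K)$. By Remark~\ref{rmk:subgroup}, there is $c\in M$ with $\sum_{\sigma\in\Gamma}\sigma c=1$ and $v(ce)>0$. Put
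$$
y:=\sum_{\sigma\in\Gamma}\sigma(c)\,\sigma(x)\in E\,.
$$
By~\eqref{eq:same}, we have $y\in C+b\,(t+\m A_t)$. So $y$ is a generator by Proposition~\ref{prop:gen}(i).
\end{proof}

For $\delta\in vC$, let $\langle\delta\rangle$ denote the convex subgroup generated by $\delta$.

\begin{lemma}\label{lemma:H}
Suppose that $K$ has characteristic $p>0$. Let $H\subset vC$ consist of $0$ and of all $\pm\delta$, where $\delta>0$ is not admissible. Then $H$ is a convex subgroup. For every positive $\delta\in H$, the field $(K,v_{\langle\delta\rangle})$ is not tame.
\end{lemma}
\begin{proof}
Finite extensions of $K$ are perfect, and if $c$ has trace one, then so does $c^{1/p}$. Hence the set of admissible elements is stable under division by $p$. It is also closed upwards. So $H$ is convex, symmetric, and stable under multiplication by $p$, whence it is a subgroup.

Suppose that $(K,v_{\langle\delta\rangle})$ is tame. Then each finite Galois extension of $K$ contains an element $c$ of trace one with $v(c)\geqslant-N\delta$ for some integer $N$. For large $m$, we get $v(c^{1/p^m})>-\delta$. Thus $\delta$ is admissible.
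\end{proof}

\section{Main results}\label{sect:main}

\subsection{Criteria for henselian rationality}

We begin with a statement that holds in all characteristics.

\begin{theor}\label{thm:trace}
Let $K$ be a perfect henselian field such that all positive elements of $v\overline K$ are admissible. Then every valuation-algebraic function field over $K$ is henselian rational.
\end{theor}
\begin{proof}
The set $\Delta(x)$ has no largest element, so Proposition~\ref{prop:average} applies. It remains to use Lemma~\ref{lemma:invariant}.
\end{proof}

\begin{examp}
The hypothesis holds for tame fields. It also holds for deeply ramified henselian fields of rank one, and in particular for perfectoid fields. Indeed, for these fields the value group is dense, and the trace of any finite extension maps the maximal ideal onto the maximal ideal, see~\cite[\S\,2]{CG} and~\cite[\S\,6.6]{GR}.

For Galois extensions of a fixed degree and for $\delta\in vK$, the hypothesis is a first-order statement. The value group of an ultrapower of a perfectoid field is $p$-divisible, so it suffices there to consider such $\delta$. Hence the theorem applies to all ultrapowers of perfectoid fields.
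\end{examp}

In positive characteristic there is an exact criterion.

\begin{theor}\label{thm:criterion}
Let $(K,v)$ be a perfect henselian field of characteristic $p>0$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] Every valuation-algebraic function field over $K$ is henselian rational.
\item[(ii)] There is $N$ such that for every valuation-algebraic function field $F/K$, one has $[F^h:K(y)^h]\leqslant N$ for some $y\in F^h$.
\item[(iii)] For every proper coarsening $w$ of $v$, either $(K,w)$ is tame or $(\overline Kw,\bar v)$ is almost maximal.
\end{itemize}
\end{theor}

The proof is given in Subsection~\ref{subsect:proof}. Together with Remark~\ref{rmk:countable}, the theorem has the following consequence.

\begin{corol}
Let $K$ be a perfect henselian field of characteristic $p>0$. If all proper coarsenings of its valuation are tame, for example, if the rank is one, then all valuation-algebraic function fields over $K$ are henselian rational. For countable $K$, the converse is true as well.
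\end{corol}

\subsection{Twisted Artin--Schreier--Witt curves}

\begin{prop}\label{prop:twist}
Let $(K,v)$ be a perfect henselian field of characteristic $p>0$. Let $w$ be a proper coarsening such that $k:=\overline Kw$ is not almost maximal. Let $L/K$ be a finite extension and let $a\in L$ be such that the inertia group of $(L,w)$ acts non-trivially on the roots of $X^p-X-a$. For $n\geqslant1$, define
$$
F:=L(s,z_0,\ldots,z_{n-1})\,,\qquad\wp(z)=[s]+[a]\quad\mbox{in }W_n(F)\,,
$$
where $s$ is transcendental over $L$. Then $v$ has a valuation-algebraic extension to $F$ such that
$$
[F^h:K(y)^h]\geqslant p^{n-1}
$$
for every $y\in F^h$ that is transcendental over $K$.
\end{prop}
\begin{proof}
Put $C:=\overline K$. Over any field of characteristic $p$, the equation $\wp(\zeta)=[s]$ in $W_n$ defines a connected \'etale cover of the affine $s$-line with group $\Z/p^n\Z$. Its subcover of degree $p$ is the $\zeta_0$-line, where $s=\zeta_0^p-\zeta_0$.

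\medskip

{\it Step 1.} We construct an invariant valuation on this cover over $k$. Choose a chain of discs $D(c_i,\gamma_i)$ in $k$ with empty intersection and with the $\gamma_i$ bounded above. After a homothety, all $\gamma_i$ are negative. By~\cite[Theor.\,2]{Ka}, there is an immediate extension $(k(\zeta_0),\bar v)$ of $k$ with $\bar v(\zeta_0-c_i)\geqslant\gamma_i$ for all~$i$.

For every $c\in k$, we have $\bar v(\zeta_0-c)<0$, since otherwise $c$ would lie in all the discs. Hence $\bar v(\zeta_0+1-c)=\bar v(\zeta_0-c)$. As $k$ is algebraically closed, the automorphism $\zeta_0\mapsto\zeta_0+1$ preserves $\bar v$. Extend $\bar v$ to $k(s,\zeta)$. The decomposition group of this extension in $\Z/p^n\Z$ maps onto $\Z/p\Z$, so it is the whole group. Thus $\bar v$ is invariant under $\zeta\mapsto\zeta-1$. The extension $k(s,\zeta)/k$ is still immediate, because $\bar vk$ is divisible and $k\bar v$ is algebraically closed.

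\medskip

{\it Step 2.} Put $Q:=C(s,\zeta)$. The Gauss extension of $w$ to $C(s)$ extends uniquely to~$Q$, with the same value group and with residue field $k(s,\zeta)$. Define $v$ on $Q$ as the composite of $w$ and the valuation $\bar v$ from Step~1. Then $Q/C$ is immediate.

Choose $\theta\in W_n(C)$ with $\wp(\theta)=[a]$, and embed $F$ into $Q$ by $z=\zeta+\theta$. Then $FC=Q$, and $F/K$ is valuation-algebraic. Put $E:=F^h$ and $P:=Q^h=EC$.

\medskip

{\it Step 3.} The homomorphism $\Gal(C/L)\to\Z/p^n\Z$, $\sigma\mapsto\sigma\theta-\theta$, is non-zero modulo $p$ on the inertia group of $w$. So it is surjective on this group, and hence on the wild inertia group. Choose $\sigma$ in the wild inertia group with $\sigma\theta=\theta+1$. Extend it to $Q$ by
$$
\sigma s=s\,,\qquad\sigma\zeta=\zeta-1\,.
$$
This automorphism preserves $w$. On $Qw$, it acts trivially on $k(s)$ and by $\zeta\mapsto\zeta-1$. By Step~1, it preserves $v$. It fixes $z$, and hence $F$ pointwise. Therefore $\sigma$ extends to a valued automorphism of $P$ over $E$.

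\medskip

{\it Step 4.} Let $y\in E$ be transcendental over $K$. Since $P$ is algebraic over $C(y)$, the field $C(y)w$ is transcendental over $k$. As $C$ is algebraically closed, $w$ is then the Gauss valuation on $C(y)$ with respect to some element $\tau=(y-c)/r$, where $c\in C$ and $r\in C^*$. In particular, $C(y)w=k(\bar\tau)$. Since $\sigma y=y$, we have
$$
\sigma\tau=\frac{r}{\sigma r}\,\tau+\frac{c-\sigma c}{\sigma r}\,.
$$
The $w$-residue of $r/\sigma r$ equals one, because $\sigma|_C$ lies in the wild inertia group. Thus $\sigma\bar\tau=\bar\tau+\beta$ for some $\beta\in k$, and
\begin{equation}\label{eq:trivial}
\mbox{$\sigma^p$ acts trivially on $C(y)w$.}
\end{equation}
As $\sigma^p$ preserves $\bar v$, it also acts trivially on $k(\bar\tau)^h=C(y)^hw$. On the other hand, the orbit of the residue of $\zeta$ in $W_n(Pw)$ under $\sigma^p$ has $p^{n-1}$ elements. Consequently,
$$
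[E:K(y)^h]\geqslant[P:C(y)^h]\geqslant[Pw:C(y)^hw]\geqslant p^{n-1}\,.
$$
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{subsect:proof}

Clearly, (i) implies (ii). Suppose that (iii) fails for a coarsening $w$. Then there is a finite Galois extension $M/K$ whose wild inertia group for $w$ contains an element of order $p$. Let $L$ be the fixed field of this element. The extension $M/L$ is given by an Artin--Schreier polynomial $X^p-X-a$. Applying Proposition~\ref{prop:twist} for all $n$, we see that (ii) fails.

It remains to deduce (i) from (iii). We use the notation of Section~\ref{sect:descent} and the convex subgroup $H$ from Lemma~\ref{lemma:H}. By Lemma~\ref{lemma:invariant}, it is enough to find a generator in $E$. If the hypothesis of Proposition~\ref{prop:average} holds, there is nothing more to prove. Otherwise, there is $\gamma_0\in\Delta(x)$ such that $\gamma-\gamma_0\in H$ for all $\gamma\geqslant\gamma_0$ in $\Delta(x)$. In particular, $H\ne0$. After an affine change of $x$ over $C$, we may assume that $v(x)=\gamma_0=0$. Thus
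\begin{equation}\label{eq:inH}
v(x-c)\in H\qquad\mbox{for all }c\in O\,.
\end{equation}

\medskip

{\it Step 1.} We claim that $H\subset\Delta(x)$. If not, some positive $\delta\in H$ is an upper bound for $\Delta(x)$. Put $w_1:=v_{\langle\delta\rangle}$. By Lemma~\ref{lemma:H} and condition~(iii), the field $Cw_1$ is almost maximal. The discs $D(\bar c,v(x-c))\subset Cw_1$, $c\in O$, form a chain, and $0\leqslant v(x-c)\leqslant\delta$. Let $c_1\in C$ be a lift of a common point of these discs. Then $v(x-c_1)\geqslant v(x-c)$ for all $c\in O$. So $\Delta(x)$ has a largest element, which is a contradiction.

\medskip

{\it Step 2.} Put $w:=v_H$, $k:=Cw$, and $R:=Pw$. From now on, bars denote $w$-residues. By~\eqref{eq:inH} and Step~1, every parameter has refinements at all sufficiently large levels in $H$. We consider only parameters with level in $H$. By Lemma~\ref{lemma:union}, every $w$-integral element of $P$ is the product of a $w$-unit of $C$ and an element of some $A_t$. This has two consequences.

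First, by~\eqref{eq:const}, for every $f\in R$ and $\gamma\in H$ there is $a\in k$ with $\bar v(f-a)>\gamma$. In other words, $k$ is dense in $R$.

Second, the derivation $\partial_x=d/dx$ is the product of $\partial_t$ and a $w$-unit of $C$. So it preserves the valuation ring of $w$ in $P$. The maximal ideal of this ring is generated by constants. Hence $\partial_x$ induces a derivation $\bar\partial$ of $R$ with $\bar\partial\bar x=1$.

Let $I\subset G$ be the subgroup that acts trivially on $k$. It preserves $\bar v$, so by density it acts trivially on $R$. Thus $I$ is the inertia group of $P/E$ with respect to $w$.

\medskip

{\it Step 3.} We show that $\bar x$ belongs to the residue field of the inertia field $P^I$. The orbit of $x$ is finite, and $w(\sigma x-x)>0$ for all $\sigma\in I$. So there is an element $\delta\in vC$, greater than all elements of $H$, such that $v(\sigma x-x)\geqslant2\delta$ for all $\sigma\in I$. By the definition of $H$, the element $\delta$ is admissible.

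Take a finite Galois extension $M/K$ with $x\in EM$, and let $\Gamma$ be the image of $I$ in $\Gal(EM/E)$. By Remark~\ref{rmk:subgroup}, there is $c\in M$ with $\sum_{\sigma\in\Gamma}\sigma c=1$ and $v(c)>-\delta$. The element $x_1:=\sum_{\sigma\in\Gamma}\sigma(cx)$ lies in $P^I$, and
$$
v(x_1-x)=v\Big(\sum_{\sigma\in\Gamma}\sigma(c)(\sigma x-x)\Big)>\delta\,.
$$
Hence $\bar x=\bar x_1$, as required.

The residue field of $P^I$ is separable algebraic over $Ew$. Since $\bar\partial\bar x=1$, the derivation $\bar\partial$ does not vanish on $Ew$. So there is a $w$-unit $y\in E$ such that $\partial_xy$ is also a $w$-unit.

\medskip

{\it Step 4.} Finally, we check that $y$ is a generator. Choose a $w$-unit $b\in C$ and a parameter $t$ with $f:=by\in A_t$. Then $\lambda:=v(\partial_tf)$ belongs to $H$. By Step~1, we can refine $t$ to $t'$ with a step $e$ such that $v(e)>\lambda$. In expansion~\eqref{eq:taylor}, we then have $v(f_1)=\lambda$. Therefore
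$$
f=f_0+f_1e\,t'\,(1+et'g/f_1)\in C+C^*\,t'A_{t'}^*\,.
$$
By Proposition~\ref{prop:gen}, $f$ is a generator, and so is $y$. This completes the proof of Theorem~\ref{thm:criterion}.\qed

\subsection{Immediate counterexamples}

Let $k$ be an algebraic closure of $\F_p(u)$ with an extension of the $u$-adic valuation. Put
$$
K:=\bigcup_{m\geqslant0}k((\pi^{1/p^m}))\,.
$$
Let $w$ be the $\pi$-adic valuation on $K$, and let $v$ be its composite with the valuation of $k$. Then $(K,v)$ is a perfect henselian field of rank two. Its value group is $\Z[1/p]\times\Q$ with the lexicographic order, and its residue field is $\overline\F_p$.

\begin{theor}\label{thm:example}
For $n\geqslant1$, let $F_n$ be the function field of the geometrically integral curve~\eqref{eq:curve} over $K$. Then $v$ has an immediate extension to $F_n$ such that
$$
\min_{y\in F_n^h}\,[F_n^h:K(y)^h]=p^{n-1}\,.
$$
In particular, $F_n/K$ is not henselian rational for $n\geqslant2$.
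\end{theor}
\begin{proof}
By Remark~\ref{rmk:countable}, the field $\overline Kw=k$ is not almost maximal. In $k((\pi^{1/p^m}))$, the element $\pi^{-1}$ is congruent modulo the image of $\wp$ to $\pi^{-1/p^m}$, which has a simple pole. Hence $X^p-X-\pi^{-1}$ has no root in $K$. As $k$ is algebraically closed, the inertia group of $(K,w)$ is the whole Galois group, and it moves the roots. So Proposition~\ref{prop:twist} applies with $L=K$ and $a=\pi^{-1}$. It gives a valuation on $F_n$ and the lower bound.

By construction, $wK(s)=wK$ and $K(s)w=k(s)$, and $k(s)/k$ is immediate for $\bar v$. Thus $K(s)/K$ is immediate for $v$. The extension $F_n/K(s)$ has degree $p^n$, the group $vK$ is $p$-divisible, and $Kv$ is algebraically closed. Since this extension is Galois, it is immediate too.

Finally, $s=z_0^p-z_0-\pi^{-1}$, so $[F_n:K(z_0)]=p^{n-1}$. Hence the bound is attained at $y=z_0$.
\end{proof}

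\begin{examp}
For $p=n=2$, put $a:=\pi^{-1}$, $X:=z_0$, and $Y:=z_1$. Eliminating $s$ from~\eqref{eq:curve}, we obtain the elliptic curve
$$
Y^2+Y=X^3+(1+a)X^2+aX+a^2\,.
$$
\end{examp}

\begin{rmk}
The second alternative in condition~(iii) of Theorem~\ref{thm:criterion} cannot be omitted. Replace $k$ above by a spherically complete algebraically closed field of rank one. Then $(K,w)$ is still not tame, but every valuation-algebraic function field over $(K,v)$ is henselian rational.
\end{rmk}

\section{Relation to elimination of ramification}\label{sect:ramif}

Henselian rationality has a counterpart for Abhyankar valuations. Let $(K,w)$ be defectless, and let $F/K$ be a function field such that $wF=wK$ and $Fw/Kw$ is separable and transcendental. Knaf and Kuhlmann~\cite{KK1} proved that $F$ is then \emph{inertially generated}: its henselization is unramified over that of a rational subfield. The curves~\eqref{eq:curve} show that here ``defectless'' cannot be replaced by ``perfect'', even in rank one.

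\begin{prop}
Let $K$ and $F_n$ be as in Theorem~\ref{thm:example}, with $n\geqslant2$, and equip them with the rank one valuation $w$. Then $wF_n=wK$ and $F_nw/Kw$ is separable and transcendental, but $(F_n,w)$ is not inertially generated over $K$.
\end{prop}
\begin{proof}
The field $F_n$ is Galois of degree $p^n$ over $K(s)$, on which $w$ is the Gauss valuation. The group $wK$ is $p$-divisible and $Kw$ is algebraically closed. This gives the first two assertions.

We use the notation of the proof of Proposition~\ref{prop:twist}. Let $E_w\subset E$ be the henselization of $F_n$ for $w$. Suppose that $E_w$ is unramified over the $w$-henselization of $K(y)$ for some $y\in E_w$. Unramified extensions and their residue fields are compatible with base change. So the residue field of $E_wC$ is the compositum of the residue fields of $E_w$ and $C(y)$. The automorphism $\sigma^p$ acts trivially on the first of these by construction, and on the second by~\eqref{eq:trivial}. But the coordinates of $\zeta$ lie in $E_wC$, and $\sigma^p$ moves the residue of~$\zeta$. This is a contradiction.
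\end{proof}

\end{document}
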